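\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}[1]{\bar{#1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title[K\"{a}hler-Einstein metrics on strictly pseudoconvex domains]
{An elementary construction of K\"{a}hler-Einstein metrics on strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\"{a}hler-Einstein, strictly pseudoconvex, Monge-Amp\`ere equation}
\subjclass[2020]{Primary 32Q20, Secondary 32T15, 32W20}

\begin{document}

\begin{abstract}
Building on work of S. Y. Cheng and S.-T. Yau, C. van Coevering showed that a strictly pseudoconvex domain in a complex
manifold has a complete K\"{a}hler-Einstein metric of negative scalar curvature, unique up to scale, exactly when its
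canonical bundle is positive.  We give a short proof which quotes no theorem beyond linear Schauder theory.
Uniform charts are obtained by affine rescaling, each \emph{a priori} estimate is an instance of the inequality
$\Delta v\geq v-C$, and completeness enters the uniqueness proof only through an integration by parts.
The Remmert reduction, the Omori-Yau maximum principle and Yau's Schwarz lemma are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

S. Y. Cheng and S.-T. Yau~\cite{CY} constructed a complete K\"{a}hler-Einstein metric on every smoothly bounded
strictly pseudoconvex domain of $\C^n$.  Their work, and that of N. Mok and S.-T. Yau~\cite{MY}, also covers many domains
in other manifolds, such as Stein manifolds.  The general case was settled by C. van Coevering~\cite[Theorem 1.1]{vC}.
The purpose of this article is to give a short and self-contained proof of his theorem.

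\begin{thm}\label{thm:main}
Let $M$ be a strictly pseudoconvex domain in a complex manifold $M'$.  There is a complete K\"{a}hler-Einstein metric of
negative scalar curvature on $M$ if and only if the canonical bundle $\mathbf{K}_M$ has a Hermitian metric of positive
curvature.  The K\"{a}hler-Einstein metric is unique up to a constant factor.
\end{thm}

The proof in~\cite{vC} is a reduction to three substantial results.  The structure theory of 1-convex
manifolds~\cite{Gra} is used to make $\mathbf{K}_M$ positive up to the boundary.  Existence comes from the Cheng-Yau
theorem on the Monge-Amp\`ere equation on manifolds of bounded geometry, which applies a generalized maximum principle
to the formulae of~\cite{Yau78}.  Uniqueness is Yau's Schwarz lemma, which rests on the Omori-Yau maximum principle and
hence on comparison geometry.  Other treatments of the existence step, by the continuity method~\cite{Kob,TY,WY} or by
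the K\"{a}hler-Ricci flow~\cite{Chau}, likewise go through the general theory of complete manifolds of bounded geometry.

We keep the approximate metric and the continuity method of~\cite{CY,vC}, but invoke none of these three results.
What has to be known near $\partial M$ can be read off from the functions
\[ h_s =-(n+1)\log(s-\phi), \]
where $\phi$ is a plurisubharmonic defining function and $s$ is small.
For $s=0$ this is the boundary potential of the approximate metric.  The affine map which normalizes that metric at one
point is already a uniform chart, so no curvature has to be computed.  The same function is a barrier, and gives a
maximum principle for $\Delta v\geq v-C$.  This one principle yields the estimates of order zero, two and three.
For $s\neq 0$ the functions $h_s$ trap the volume form of any complete K\"{a}hler-Einstein metric from both sides.
The lower bound, which is where completeness matters, could only fail on a set of finite volume, and an integration by
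parts rules this out.

\section{Background}

Throughout, $M$ is a connected, relatively compact open set with smooth non-empty boundary in a complex manifold $M'$ of
dimension $n$.  We do not assume that $M'$ is K\"{a}hler.  We write $dd^c =\sqrt{-1}\partial\ol{\partial}$.
A \emph{defining function} is a smooth function $\varrho$ near $\overline{M}$ with $M=\{\varrho<0\}$ and $d\varrho\neq0$ on
$\partial M$.

\begin{defn}
The domain $M$ is \emph{strictly pseudoconvex} if $dd^c\varrho$ is positive on the complex tangent spaces of $\partial M$.
\end{defn}

In this case, after replacing $\varrho$ by $e^{A\varrho}-1$ with $A$ large, we have $dd^c\varrho>0$ near $\partial M$.

A Hermitian metric on $\mathbf{K}_M$ is the same thing as a smooth volume form $\mu$ on $M$.  Its curvature form is
$dd^c\log\mu$, where the logarithm is that of the density of $\mu$ in holomorphic coordinates.
We use the same letter for a K\"{a}hler metric $g$ and its K\"{a}hler form.  Thus $\Ric(g)=-dd^c\log g^n$, and
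$\Delta_g v=\tr_g dd^c v=g^{p\ol{q}}v_{p\ol{q}}$ is half the Laplace-Beltrami operator.
A K\"{a}hler-Einstein metric of negative scalar curvature has exactly one multiple with $\Ric(g)=-g$.
For two K\"{a}hler metrics, the inequality $\lambda-1\geq\log\lambda$ for each relative eigenvalue gives
\begin{equation}\label{eq:trace}
\tr_g g' -n\geq\log\frac{(g')^n}{g^n}.
\end{equation}

Let $\mathbf{E}$ be a Hermitian holomorphic vector bundle over $(M,g)$ with Chern connection $\nabla$.  Put
$\Box=g^{p\ol{q}}\nabla_p\nabla_{\ol{q}}$, and let $Q=g^{p\ol{q}}[\nabla_p,\nabla_{\ol{q}}]$ be the trace of the curvature.
For $\mathbf{E}=T^{1,0}M$ with the metric $g$, $Q$ is the Ricci endomorphism.  Differentiating $|\xi|^2$ twice and commuting
one pair of derivatives gives Bochner's formula for a smooth section $\xi$,
\begin{equation}\label{eq:Bochner}
\Delta_g|\xi|^2 =|\nabla^{1,0}\xi|^2+|\nabla^{0,1}\xi|^2+2\re\langle\Box\xi,\xi\rangle-\langle Q\xi,\xi\rangle.
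\end{equation}
If $\xi$ is holomorphic and nowhere zero, then $\bigl|\partial|\xi|^2\bigr|\leq|\nabla^{1,0}\xi||\xi|$, and so
\begin{equation}\label{eq:logBochner}
\Delta_g\log|\xi|^2\geq-\frac{\langle Q\xi,\xi\rangle}{|\xi|^2}.
\end{equation}

Fix $0<\alpha<1$.  We will use the following facts from linear Schauder theory.  See~\cite[Ch. 6]{GT}, and
\cite[Ch. 5]{Tay} for the Dirichlet problem on a manifold.

\begin{thm}\label{thm:Schauder}
\textup{(i)} Let $B'\Subset B$ be concentric balls in $\C^n$.  Let $L=a^{p\ol{q}}\partial_p\partial_{\ol{q}}+a_0$ have
coefficients in $C^{k,\alpha}(B)$, with $(a^{p\ol{q}})\geq\lambda\operatorname{Id}$ for some $\lambda>0$.  If $v\in C^2(B)$ is
bounded and $Lv\in C^{k,\alpha}(B)$, then
\[ \|v\|_{C^{k+2,\alpha}(B')}\leq C\bigl(\|Lv\|_{C^{k,\alpha}(B)}+\sup\nolimits_B|v|\bigr), \]
where $C$ depends only on $n,k,\alpha,\lambda$, the radii, and the norms of the coefficients.

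\textup{(ii)} Let $\Omega\Subset M$ be open with smooth boundary, let $g$ be a smooth K\"{a}hler metric on $M$, and let
$f\in C^{0,\alpha}(\overline{\Omega})$.  Then $\Delta_g v-v=f$ has a solution $v\in C^{2,\alpha}(\overline{\Omega})$ vanishing on
$\partial\Omega$.
\end{thm}

\section{The K\"{a}hler-Einstein metric}

\subsection{The approximate metric}\label{sec:approx}

In this subsection $M$ is strictly pseudoconvex and $\mathbf{K}_M$ is positive.
The first lemma is the patching argument of~\cite{vC}, carried out with the defining function in place of a
function coming from the Remmert reduction.

\begin{lem}\label{lem:mu}
There are a defining function $\phi$, a number $\delta>0$, and a smooth volume form $\mu$ near $\overline{M}$ such that,
on $\overline{M}$,
\[ \theta:=dd^c\log\mu>0,\qquad dd^c\phi\geq0, \]
and moreover $dd^c\phi>0$ and $d\phi\neq0$ wherever $\phi\geq-\delta$.
\end{lem}
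\begin{proof}
Choose $\delta$ so that $dd^c\varrho>0$ and $d\varrho\neq0$ on $\overline{M}\cap\{\varrho\geq-2\delta\}$.  Let $\chi$ be a smooth
convex non-decreasing function which is constant on $(-\infty,-2\delta]$ and is the identity on $[-\delta,\infty)$.
Then $\phi=\chi\circ\varrho$ has the required properties.

Let $\mu_0$ be a volume form on $M$ with $dd^c\log\mu_0>0$.  By a partition of unity there is a volume form $\mu_1$ on $M'$ which
equals $\mu_0$ near the compact set $\{\phi\leq-\delta\}$.  Put $\mu=e^{A\phi}\mu_1$, so that
$\theta=dd^c\log\mu_1+A\,dd^c\phi$.  This is positive on $\{\phi\leq-\delta\}$ for every $A\geq0$, and on the compact set
$\{-\delta\leq\phi\leq0\}$ for large $A$.
\end{proof}

For $|s|\leq\delta$ let $M_s=\{x\in M:\phi(x)<s\}$, so that $M_s=M$ when $s\geq0$.  On $M_s$ define $h_s$, $\omega_s$ and $F_s$ by
\begin{equation}\label{eq:defs}
h_s=-(n+1)\log(s-\phi),\qquad\omega_s=\theta+dd^c h_s,\qquad e^{F_s}\omega_s^n=e^{h_s}\mu.
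\end{equation}
With $\tau=s-\phi$ and $\sigma=\tau\theta+(n+1)dd^c\phi$ we have
\begin{gather}
\omega_s=\frac{\sigma}{\tau}+(n+1)\frac{d\phi\wedge d^c\phi}{\tau^2},\label{eq:omega}\\
e^{-F_s}\mu=\tau^{n+1}\omega_s^n=\tau\sigma^n+n(n+1)\,d\phi\wedge d^c\phi\wedge\sigma^{n-1}.\label{eq:F}
\end{gather}
Consider the compact set of pairs $(x,s)\in\overline{M}\times[-\delta,\delta]$ with $\tau\geq0$.  At a point of this set where
$\tau=0$ we have $dd^c\phi>0$ and $d\phi\neq0$.  Hence $\sigma$ and the right side of (\ref{eq:F}) are smooth and positive on the
whole set.  So $\omega_s$ is a K\"{a}hler form, and there is a constant $C_0$ with
\begin{equation}\label{eq:C0}
|F_s|\leq C_0\quad\text{on }M_s,\quad\text{for all }|s|\leq\delta.
\end{equation}
When $s=0$ we drop the subscript and write $h$, $\omega$, $F$.  By (\ref{eq:F}), $F$ extends smoothly across $\partial M$.
The function $h$ is bounded below, tends to $+\infty$ at $\partial M$, and satisfies $dd^c h\leq\omega$.

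The next lemma is the familiar barrier argument (cf.~\cite{Jef}).  Note that the constant $c$ does not appear in its conclusion.

\begin{lem}\label{lem:max}
Let $g$ be a K\"{a}hler metric on $M$ with $g\geq c\,\omega$ for some $c>0$.  If $v\in C^2(M)$ is bounded above and
$\Delta_g v\geq v-a$ for a constant $a$, then $v\leq a$.
\end{lem}
\begin{proof}
For $\epsilon>0$ the function $v-\epsilon h$ has a maximum at some $y\in M$.  There
$v(y)-a\leq\Delta_g v\leq\epsilon\Delta_g h\leq\epsilon n/c$.  Hence $v\leq a+\epsilon(n/c+h-\inf h)$ on $M$, and we let
$\epsilon\rightarrow0$.
\end{proof}

Uniform charts for such metrics go back to~\cite{CY}; see also~\cite{LM}.  We observe that affine maps suffice.  The
argument is modeled on the treatment of logarithmic barriers by Dikin ellipsoids in convex optimization~\cite{NN}.
Let $\beta$ be the Euclidean metric of $\C^n$, and $B_r$ its ball of radius $r$ about $0$.

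\begin{lem}\label{lem:charts}
There are $r>0$ and holomorphic embeddings $\Phi_x:B_{3r}\rightarrow M$, $x\in M$, such that $\Phi_x(0)=x$ and
$\frac12\beta\leq\Phi_x^*\omega\leq2\beta$.  For each $k$, the $C^k$ norms of $\Phi_x^*\omega$ and $F\circ\Phi_x$ are bounded
independently of $x$.
\end{lem}
\begin{proof}
Cover $\overline{M}$ by finitely many relatively compact coordinate patches in which $\phi$, $\theta$ and $F$ have bounded
derivatives of each order.  Every $x\in M$ is the center of a coordinate ball of fixed radius in one of them.
In these coordinates let $\Phi_x(\zeta)=x+P_x\zeta$, where the complex linear map $P_x$ is chosen so that
$\Phi_x^*\omega=\beta$ at $\zeta=0$.  Since $\sigma$ is positive on $\overline{M}$, the two terms of (\ref{eq:omega}) give
\[ \|P_x\|^2\leq C|\phi(x)|,\qquad\|d\phi_x\circ P_x\|\leq C|\phi(x)|. \]
In particular $P_x$ is bounded, so $\Phi_x$ is defined, with values in $M'$, on a ball independent of $x$.  On this ball the
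function $f_x=(\phi\circ\Phi_x)/\phi(x)$ satisfies
\[ f_x(0)=1,\qquad|df_x(0)|\leq C,\qquad|D^kf_x|\leq C_k\frac{\|P_x\|^k}{|\phi(x)|}\leq C_k'\quad(k\geq2). \]
Thus the $f_x$ are bounded in every $C^k$, and $f_x\geq\frac12$ on a smaller ball independent of $x$.  That ball is mapped into
$M$, and on it $F\circ\Phi_x$ and
\[ \Phi_x^*\omega=\Phi_x^*\theta-(n+1)\,dd^c\log f_x \]
are bounded in every $C^k$.  As $\Phi_x^*\omega=\beta$ at $0$, shrinking the ball once more gives
$\frac12\beta\leq\Phi_x^*\omega\leq2\beta$.
\end{proof}

It follows that $F$, the curvature of $\omega$, and their covariant derivatives of each order are bounded.
Also $\Phi_x(B_r)$ is relatively compact and contains the $\omega$-ball of radius $r/2$ about $x$, so $\omega$ is complete.

Let $C^{k,\alpha}(M)$ be the Banach space of functions for which
\[ \|v\|_{k,\alpha}=\sup_{x\in M}\|v\circ\Phi_x\|_{C^{k,\alpha}(B_r)}<\infty. \]
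Using $B_{2r}$ instead of $B_r$ gives an equivalent norm.  Indeed, if $\zeta\in B_{2r}$ and $y=\Phi_x(\zeta)$, then
$\Phi_y^{-1}\circ\Phi_x$ maps $\zeta+B_{r/3}$ holomorphically into $B_r$, so its derivatives on $\zeta+B_{r/6}$ are bounded by
Cauchy's inequalities.  Therefore Theorem~\ref{thm:Schauder}(i), applied in each chart, gives estimates in these global norms.

\subsection{Existence of the metric}

Let $\mathcal{U}\subset C^{2,\alpha}(M)$ be the open set of $u$ such that $g:=\omega+dd^c u\geq c\,\omega$ for some $c>0$.
As in~\cite{Aub,Yau78,CY}, we consider for $0\leq t\leq1$ the equation
\begin{equation}\label{eq:MA}
(\omega+dd^c u)^n=e^{u+tF}\omega^n,\qquad u\in\mathcal{U}.
\end{equation}
A solution lies in $C^{k,\alpha}(M)$ for every $k$.  To see this, apply Theorem~\ref{thm:Schauder}(i) in the charts $\Phi_x$ to the
linear equations satisfied by the difference quotients of $u$, and then to the differentiated equation.
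By (\ref{eq:defs}) we have $dd^c\log\omega^n=\omega-dd^c F$, so (\ref{eq:MA}) implies
\begin{equation}\label{eq:Ric}
\Ric(g)=-g+(1-t)\,dd^c F.
\end{equation}

In the following proof the second step is the Chern-Lu inequality~\cite{Lu}, used as in~\cite{JMR}.  The third is
E. Calabi's estimate~\cite{Cal}, in the form given by D. H. Phong, N. Sesum and J. Sturm~\cite{PSS}.  Both are obtained from
(\ref{eq:Bochner}), applied to the identity map and then to its derivative.

\begin{prop}\label{prop:est}
There is a constant $C$, independent of $t$, such that every solution of (\ref{eq:MA}) satisfies
$C^{-1}\omega\leq g\leq C\omega$ and $\|u\|_{2,\alpha}\leq C$.
\end{prop}
\begin{proof}
The constants below are independent of $t$ and $u$.  Each function to which we apply Lemma~\ref{lem:max} is bounded, because
$u\in\mathcal{U}\cap C^{3,\alpha}(M)$.  Put $\Lambda=\tr_g\omega$.

\emph{Step 1.}  By (\ref{eq:trace}), (\ref{eq:C0}) and (\ref{eq:MA}),
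\[ \Delta_\omega u=\tr_\omega g-n\geq u-C_0,\qquad\Delta_g(-u)=\Lambda-n\geq-u-C_0. \]
So Lemma~\ref{lem:max} gives $|u|\leq C_0$.

\emph{Step 2.}  The identity $I$ is a holomorphic section of $(T^{1,0}M)^*\otimes T^{1,0}M$.  Give the first factor the metric
induced by $g$ and the second the metric $\omega$, so that $|I|^2=\Lambda$.  Then $Q$ is the sum of $-\Ric(g)$, acting on the
first factor, and the $g$-trace of the curvature of $\omega$, acting on the second.  The latter has norm at most $C\Lambda$.
Since $\omega\leq\Lambda g$, (\ref{eq:Ric}) gives $-\Ric(g)\leq(1+C\Lambda)g$.  Thus for some constant $b>0$
\begin{equation}\label{eq:Q}
\langle QI,I\rangle\leq(1+b\Lambda)\Lambda.
\end{equation}
By (\ref{eq:logBochner}), $\Delta_g\log\Lambda\geq-1-b\Lambda$.  Hence $v=\log\Lambda-(b+1)u$ satisfies
\[ \Delta_g v\geq\Lambda-1-n(b+1)\geq v-C, \]
where we used $\Lambda\geq\log\Lambda$ and Step 1.  Lemma~\ref{lem:max} gives $\Lambda\leq C$, that is, a lower bound
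$g\geq C^{-1}\omega$.  Since $g^n\leq e^{2C_0}\omega^n$, an upper bound $g\leq C\omega$ follows.  By (\ref{eq:Ric}), $\Ric(g)$ is
now bounded as well.

\emph{Step 3.}  Let $T^k_{ij}=\Gamma^k_{ij}-\hat{\Gamma}^k_{ij}$ be the difference of the Christoffel symbols of $g$ and $\omega$.
The covariant derivative of $I$ in the bundle of Step 2 is $-T$.  So (\ref{eq:Bochner}) and (\ref{eq:Q}) give
\begin{equation}\label{eq:good}
\Delta_g\Lambda\geq C^{-1}|T|^2-C.
\end{equation}
From here on, norms and covariant derivatives are those of $g$.  Let $R_{i\ol{q}j}{}^k=-\partial_{\ol{q}}\Gamma^k_{ij}$ and
$\hat{R}_{i\ol{q}j}{}^k$ be the curvatures of $g$ and $\omega$.  Then
$\nabla_{\ol{q}}T^k_{ij}=\hat{R}_{i\ol{q}j}{}^k-R_{i\ol{q}j}{}^k$.  The Bianchi identity says that
$g^{p\ol{q}}\nabla_pR_{i\ol{q}j}{}^k=\nabla_i\Ric(g)_j{}^k$, so by (\ref{eq:Ric})
\[ \Box T^k_{ij}=g^{p\ol{q}}\nabla_p\hat{R}_{i\ol{q}j}{}^k-(1-t)\,g^{k\ol{l}}\nabla_iF_{j\ol{l}}. \]
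The tensors $\hat{R}$ and $dd^c F$ are bounded together with their $\omega$-covariant derivatives, and the two connections differ
by $T$.  Hence $|\Box T|\leq C(1+|T|)$.  On the tensor bundle containing $T$, the endomorphism $Q$ is built from $\Ric(g)$ and is
therefore bounded.  So (\ref{eq:Bochner}) gives
\[ \Delta_g|T|^2\geq-C(1+|T|^2). \]
By (\ref{eq:good}), for a large constant $A$ the function $v=|T|^2+A\Lambda$ satisfies $\Delta_g v\geq v-C$.
Lemma~\ref{lem:max} gives $|T|\leq C$.

Consequently $\partial_ig_{j\ol{l}}=g_{k\ol{l}}\Gamma^k_{ij}$ is bounded in the charts $\Phi_x$.  Thus
$\Delta_\omega u=\tr_\omega g-n$ is bounded in $C^1$ in these charts, and Theorem~\ref{thm:Schauder}(i) bounds $\|u\|_{2,\alpha}$.
\end{proof}

\begin{thm}\label{thm:exist}
A strictly pseudoconvex domain $M$ has a complete K\"{a}hler metric with $\Ric(g)=-g$ if and only if $\mathbf{K}_M$ is positive.
\end{thm}
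\begin{proof}
Suppose $\mathbf{K}_M$ is positive, and let $\mathcal{T}$ be the set of $t\in[0,1]$ for which (\ref{eq:MA}) has a solution.
It contains $0$, with $u=0$.  It is closed: by Proposition~\ref{prop:est} and the Arzel\`a-Ascoli theorem, a sequence of solutions
has a subsequence converging in $C^2$ on compact sets, and the limit obeys the same bounds.

The map $u\mapsto\log(g^n/\omega^n)-u$ from $\mathcal{U}$ to $C^{0,\alpha}(M)$ is $C^1$, with derivative $L=\Delta_g-1$.  By the
inverse function theorem, $\mathcal{T}$ is open provided $L:C^{2,\alpha}(M)\rightarrow C^{0,\alpha}(M)$ is bijective at each solution.
It is injective by Lemma~\ref{lem:max}.  Given $f\in C^{0,\alpha}(M)$ and $-\delta<s<0$, solve $Lv_s=f$ on $M_s$ with zero boundary
values.  The ordinary maximum principle gives $|v_s|\leq\sup|f|$.  By the interior estimates, along some sequence
$s\rightarrow0$ the $v_s$ converge locally in $C^2$ to a bounded solution of $Lv=f$ on $M$.  Then $v\in C^{2,\alpha}(M)$ by
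Theorem~\ref{thm:Schauder}(i).

Hence $1\in\mathcal{T}$.  The corresponding metric $g$ has $\Ric(g)=-g$ by (\ref{eq:Ric}), and it is complete since
$g\geq C^{-1}\omega$.

Conversely, if $\Ric(g)=-g$, then the volume form $g^n$ has $dd^c\log g^n=g>0$.
\end{proof}

\subsection{Uniqueness}

Suppose $g$ is any complete K\"{a}hler metric on $M$ with $\Ric(g)=-g$.  Then $\mathbf{K}_M$ is positive, so we may fix the data of
Section~\ref{sec:approx}.  The function $\psi=\log(g^n/\mu)$ satisfies
\begin{equation}\label{eq:psi}
g=\theta+dd^c\psi,\qquad g^n=e^\psi\mu.
\end{equation}
The upper bound in the next lemma is the usual Ahlfors argument.  The lower bound uses the cut-off argument of
S.-T. Yau's $L^2$ Liouville theorem~\cite{Yau76}.  The point is that the equation itself supplies the integrability which that
argument requires.

\begin{lem}\label{lem:trap}
We have $|\psi-h|\leq C_0$ on $M$.
\end{lem}
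\begin{proof}
Let $-\delta<s<0$.  Then $\psi-h_s$ tends to $-\infty$ at $\partial M_s$, so it has a maximum in $M_s$.  At that point
$g\leq\omega_s$, and so $e^\psi\mu\leq\omega_s^n\leq e^{h_s+C_0}\mu$.  Therefore $\psi\leq h_s+C_0$ throughout $M_s$.

Now let $0<s<\delta$, and put $w=h_s-\psi-C_0$ and $w_+=\max(w,0)$ on $M$.  By (\ref{eq:trace}) and (\ref{eq:C0}),
\[ \Delta_g w=\tr_g\omega_s-n\geq\log\frac{\omega_s^n}{g^n}=h_s-F_s-\psi\geq w. \]
Since $s>0$, the function $h_s$ is bounded on $M$.  Also $\mu$ has finite mass on $M$, and $w_+^2e^{-w}\leq1$.  Hence
\[ \int_M w_+^2\,g^n=\int_M w_+^2e^{-w}\,e^{h_s-C_0}\mu<\infty. \]
Let $\eta=\max(0,1-\rho/R)$, where $\rho$ is the $g$-distance from a fixed point.  As $g$ is complete, $\eta$ has compact support,
and it is Lipschitz with $|d\eta|\leq1/R$.  Integration by parts gives
\begin{align*}
\int_M\eta^2w_+^2\,g^n\leq\int_M\eta^2w_+\Delta_g w\;g^n
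&=\frac12\int_M\bigl(w_+^2|d\eta|^2-|d(\eta w_+)|^2\bigr)g^n\\
&\leq\frac{1}{2R^2}\int_M w_+^2\,g^n.
\end{align*}
Letting $R\rightarrow\infty$ we get $w_+=0$, that is, $\psi\geq h_s-C_0$.

Finally let $s\rightarrow0$ in both bounds.
\end{proof}

\begin{prop}\label{prop:unique}
A strictly pseudoconvex domain has at most one complete K\"{a}hler metric with $\Ric(g)=-g$.
\end{prop}
\begin{proof}
Let $g_1,g_2$ be two such metrics, with functions $\psi_1,\psi_2$ as in (\ref{eq:psi}), and let $\epsilon>0$.
By Lemma~\ref{lem:trap}, $\psi_2$ is bounded below and $\psi_1-(1+\epsilon)\psi_2$ tends to $-\infty$ at $\partial M$.
So the latter function has a maximum at some $y\in M$.  There
\[ g_1\leq(1+\epsilon)g_2-\epsilon\theta\leq(1+\epsilon)g_2, \]
and comparing volume forms gives $\psi_1(y)-\psi_2(y)\leq n\epsilon$.  Thus
\[ \psi_1-(1+\epsilon)\psi_2\leq\epsilon\,(n-\inf\psi_2)\quad\text{on }M. \]
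Letting $\epsilon\rightarrow0$ gives $\psi_1\leq\psi_2$.  By symmetry $\psi_1=\psi_2$, and so $g_1=g_2$.
\end{proof}

Theorem~\ref{thm:exist} and Proposition~\ref{prop:unique} together prove Theorem~\ref{thm:main}.

\subsection{Comments on the theorem}

By uniqueness, the K\"{a}hler-Einstein metric is invariant under biholomorphisms.  The proof also shows that it has the form
$\omega+dd^c u$ with $u\in\bigcap_kC^{k,\alpha}(M)$, and that it is uniformly equivalent to $\omega$.  In particular its curvature
and all covariant derivatives of its curvature are bounded.  The finer asymptotic expansion of $u$ at $\partial M$, for which
see~\cite{LM} and~\cite{vC}, plays no role in Theorem~\ref{thm:main}, and we have not reproved it.

\end{document}
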